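\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\Dop}{\mathsf D}
\newcommand{\Lop}{\mathsf L}
\newcommand{\Tam}{\mathcal T}
\newcommand{\For}{\mathcal F}

\title{Exotic spheres and the rigidity of tamed $G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we prove that the tamed $G_2$-structures of Donaldson and Segal violate the $h$-principle on every closed $7$-manifold that carries one. For $k=1$ and for all $k\equiv 2 \pmod 8$, we construct $k$-spheres of tamed structures which are formally contractible, but cannot be contracted through tamed structures. These spheres are constant outside an arbitrarily small ball, and they are detected by the $\alpha$-invariant of an exotic sphere. The same method applies to tamed $\Spin(7)$-structures on closed manifolds with holonomy $\Spin(7)$, $SU(4)$ or $Sp(2)$.
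\end{abstract}

\maketitle

\section{Introduction}

A $G_2$-structure on an oriented $7$-manifold can be described either by a positive $3$-form or by the dual positive $4$-form. Positivity is an open condition. Requiring one of these forms to be closed therefore defines an open differential relation, and a basic question is whether its solutions obey Gromov's $h$-principle, so that their classification reduces to homotopy theory.

When the $4$-form is closed, the $G_2$-structure is called co-closed. In this case Crowley--Nordstr\"om gave a complete answer.

\begin{theorem}[Theorem 1.8 in \cite{CN}]\label{thm:CN}
On a closed spin $7$-manifold, the inclusion of the space of co-closed $G_2$-structures in the space of all $G_2$-structures is a homotopy equivalence.
\end{theorem}

Mayther \cite{Mayther} has since established the $h$-principle for several other classes of closed stable forms. Much less is known when the $3$-form is closed. For instance, the existence of such a structure on $S^7$ is an open problem, see \cite{FF}.

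Donaldson--Segal \cite{DS} introduced a third open condition, which involves two closed forms. A \emph{tamed $G_2$-structure} is a pair $(\varphi,\psi)$, where $\psi$ is a closed positive $4$-form and $\varphi$ is a closed $3$-form such that
\begin{equation}\label{eqn:taming_intro}
\varphi\wedge\beta\wedge\beta<0\quad\textrm{for every $2$-form $\beta\neq0$ at a point with $\psi\wedge\beta=0$.}
\end{equation}
Torsion-free $G_2$-structures are examples, and so are all their $C^0$-small perturbations by closed forms. Condition \eqref{eqn:taming_intro} gives topological bounds for the energy of $G_2$-instantons and for the volume of associative submanifolds. For this reason, tamed structures are the proposed setting for the enumerative theories of \cite{DS} and of Joyce \cite{Joyce_conj}.

The model for this definition is an almost complex structure tamed by a symplectic form. Such pairs violate the $h$-principle, as Gromov \cite{Gromov} showed using pseudoholomorphic curves. It is natural to ask whether tamed $G_2$-structures are rigid in the same way, or flexible like the co-closed structures of Theorem \ref{thm:CN}. Gromov's argument cannot be imitated at present, since the singularities of instantons and of associative submanifolds are not understood well enough. To our knowledge, the question has not been answered in the literature.

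Here we show that tamed $G_2$-structures are rigid, on every closed manifold on which they exist. Let $\Tam(M)$ be the space of tamed $G_2$-structures on $M$, and let $\Tam_{a,b}(M)$ be the subspace where $[\varphi]=a$ and $[\psi]=b$. Let $\For(M)$ be the space of \emph{formal} tamed structures, defined in the same way but without asking that the forms be closed. The parametric $h$-principle, see \cite{EM}, would state that $\Tam_{a,b}(M)\hookrightarrow\For(M)$ is a weak homotopy equivalence. In Theorem \ref{thm:main} we prove that, at every base point, the map
\begin{equation*}
\pi_k\Tam_{a,b}(M)\longrightarrow\pi_k\For(M)
\end{equation*}
is \emph{not injective}, for $k=1$ and for all $k\equiv2\pmod 8$. The elements of the kernel that we construct have the following properties.
\begin{enumerate}
\item They remain non-trivial in $\Tam(M)$, where the cohomology classes are free to vary.
\item They are obtained by pulling back one structure by diffeomorphisms supported in a prescribed ball. In particular, the $h$-principle already fails on the $7$-torus, and on $\R^7$ relative to infinity.
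\item Their $4$-forms can be contracted through co-closed $G_2$-structures. However, every such contraction meets a structure for which the trivial line bundle carries instantons of arbitrarily large energy.
\end{enumerate}
In Theorem \ref{thm:spin7} we obtain the corresponding statement for tamed $\Spin(7)$-structures, in infinitely many degrees, on closed $8$-manifolds with $\hat A+b_1\leq3$.

The proof uses only linear analysis. In Section \ref{sec:curl} we study the operator
$$\Dop_\psi(u,\gamma)=(d^*\gamma,\,du+\curl\,\gamma)$$
on pairs of a function and a $1$-form. If $\psi$ is closed, then $\Dop_\psi$ is self-adjoint and agrees with the Dirac operator up to sign and lower order terms. If in addition $\psi$ is tamed, then its kernel has dimension exactly $1+b_1(M)$. It follows that the total space of a bundle with a fibrewise tamed $G_2$-structure, over a spin base, has vanishing $\alpha$-invariant. In Section \ref{sec:discs} we produce spheres of diffeomorphisms of the $7$-disc whose derivatives are null-homotopic, but whose associated exotic spheres have non-zero $\alpha$-invariant. In Section \ref{sec:rigidity} the first of these properties gives the formal contraction, and the second rules out a genuine one.

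The closest earlier work is that of Hitchin \cite{Hitchin}, who used the $\alpha$-invariant in this way to find non-trivial homotopy classes of metrics of positive scalar curvature. Crowley--Schick \cite{CS} and Crowley--Schick--Steimle \cite{CSS1} extended his result to infinitely many degrees. We follow Hitchin's argument, and our higher spheres are obtained by the composition method of \cite{CS}. There are two differences. First, we have no information on curvature, so the Lichnerowicz formula is replaced by the energy identity of \cite{DS} for the trivial line bundle, applied to the elliptic complex studied in \cite{FU,RC}. Second, to contradict an $h$-principle we must control the derivatives of the diffeomorphisms, and for this we rely on Burghelea--Lashof \cite{BL} and on \cite{CSS2}. Diffeomorphisms associated to exotic spheres have also been used in symplectic topology, by Casals--Keating--Smith \cite{CKS}. In $G_2$-geometry, Crowley--Goette--Nordstr\"om \cite{CGN} used $\eta$-invariants to separate homotopic torsion-free structures in the moduli space. Their result concerns deformations through torsion-free structures, which form a finite-dimensional space modulo diffeomorphisms.

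Our results concern the homotopy groups of positive degree, and we make no claim about path components. The proof needs both closed forms, so it does not decide the $h$-principle for closed $G_2$-structures. It also uses the gauge-theoretic condition \eqref{eqn:taming_intro} itself, and not only its consequence that $\varphi$ is positive on associative planes.

\section{Preliminaries in $G_2$-geometry and index theory}\label{sec:prelim}

Throughout, $M$ is closed, connected and oriented, and spaces of forms carry the $C^\infty$ topology. For the linear algebra below we refer to \cite{Bryant,Joyce_book}.

\subsection{Decomposition of $2$-forms}
On $\R^7$ consider
$$\varphi_0=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\qquad\psi_0=*\varphi_0.$$
A $4$-form $\psi$ on a $7$-manifold $M$ is \emph{positive} if at every point it equals $\psi_0$ in some oriented frame. The stabilizer of $\psi_0$ in $GL^+(7,\R)$ is $G_2$, which is a simply connected subgroup of $SO(7)$. Thus $\psi$ determines a Riemannian metric, with Hodge operator $*$ and volume form $d\mu$, and a spin structure. The $2$-forms split as $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$, where
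\begin{equation}\label{eqn:L14}
\Lambda^2_{14}=\{\beta:\psi\wedge\beta=0\}=\{\beta:(*\psi)\wedge\beta=-*\beta\}.
\end{equation}
The cross product of two $1$-forms and the curl of a $1$-form are
$$\xi\times\gamma=*(\psi\wedge\xi\wedge\gamma),\qquad\curl\,\gamma=*(\psi\wedge d\gamma).$$
The form $\xi\times\gamma$ is orthogonal to $\xi$ and $\gamma$, and
\begin{equation}\label{eqn:cross}
\xi\times(\xi\times\gamma)=-|\xi|^2\gamma+\langle\xi,\gamma\rangle\xi.
\end{equation}

On $\R^8=\R\oplus\R^7$ let $\Phi_0=e^0\wedge\varphi_0+\psi_0$. A $\Spin(7)$-structure on an $8$-manifold is a $4$-form $\Phi$ which at every point equals $\Phi_0$ in some oriented frame. It also determines a metric and a spin structure. The operator $\beta\mapsto*(\Phi\wedge\beta)$ has eigenvalues $3$ and $-1$, with eigenspaces $\Lambda^2_7$ and $\Lambda^2_{21}$ respectively. We write $\pi_7$ for the projection on $\Lambda^2_7$.

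\subsection{Taming forms}

\begin{definition}[\cite{DS}]\label{def:tamed}
A $3$-form $\varphi$ \emph{tames} a positive $4$-form $\psi$ if $\varphi\wedge\beta\wedge\beta<0$ for all non-zero $\beta\in\Lambda^2_{14}$. Such a pair $(\varphi,\psi)$ is a \emph{formal tamed $G_2$-structure}. It is a \emph{tamed $G_2$-structure} if moreover $d\varphi=0$ and $d\psi=0$.

A $4$-form $\Theta$ \emph{tames} a $\Spin(7)$-structure $\Phi$ if $\Theta\wedge\beta\wedge\beta<0$ for all non-zero $\beta\in\Lambda^2_{21}$. Such a pair $(\Theta,\Phi)$ is a \emph{formal tamed $\Spin(7)$-structure}. It is a \emph{tamed $\Spin(7)$-structure} if moreover $d\Theta=0$.
\end{definition}

By \eqref{eqn:L14}, $*\psi$ always tames $\psi$, and similarly $\Phi$ tames itself. Hence torsion-free structures are tamed. In both dimensions, the pointwise conditions in Definition \ref{def:tamed} are invariant under $GL^+(n,\R)$ acting on the two forms simultaneously.

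\subsection{The $\alpha$-invariant and families of Dirac operators}\label{subsec:index}
The $\alpha$-invariant is the ring homomorphism $\alpha:\Omega^{\Spin}_*\to KO_*$ given by the Clifford-linear index of the Dirac operator, see \cite{LM}. In particular it is additive under connected sums. For $j\geq0$, the groups $KO_{8j+1}$ and $KO_{8j+2}$ are isomorphic to $\Z/2$, and
\begin{equation}\label{eqn:KO_product}
KO_{8i+1}\cdot KO_{8j+1}=KO_{8(i+j)+2}.
\end{equation}

Let $E\to B$ be a smooth bundle with closed $n$-dimensional fibres over a closed spin manifold $B$. Suppose that the vertical tangent bundle has a spin structure and a metric. The Dirac operators $D_b$ of the fibres then have an index $\ind(D)\in KO^{-n}(B)$. It is invariant under homotopies of Fredholm families. By the families index theorem \cite{AS}, see also \cite[Section 4]{Hitchin} and \cite[Chapter III, \S16]{LM},
\begin{equation}\label{eqn:families}
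\alpha(E)=p_!\,\ind(D),
\end{equation}
where $p_!$ is the push-forward under $p:B\to\mathrm{pt}$. We will use this in the following form.

\begin{proposition}\label{prop:index}
In the setting above, $\alpha(E)=0$ in each of the following cases.
\begin{enumerate}
\item $n=7$, and there is a norm-continuous family $K_b$ of bounded self-adjoint operators on real $L^2$ spinors such that every $D_b+K_b$ is invertible.
\item $n=8$, $B=S^m$ with $m\geq2$, and the index bundle of the family $D_b^+$ of real half-spin Dirac operators is a difference of trivial bundles.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), recall that $Cl_7\cong\mathrm{End}(\R^8)\oplus\mathrm{End}(\R^8)$. The $Cl_7$-linear Dirac operator is accordingly $(D_b\otimes1)\oplus(-D_b\otimes1)$, and the grading exchanges the two summands. The operator $(K_b\otimes1)\oplus(-K_b\otimes1)$ is odd, self-adjoint and $Cl_7$-linear. Adding $t$ times this operator, $t\in[0,1]$, is a homotopy to an invertible family. Hence $\ind(D)=0$, and we apply \eqref{eqn:families}.

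For (2), the Bott isomorphism $KO^{-8}(B)\cong KO(B)$ identifies $\ind(D)$ with the index bundle of $D_b^+$. Thus $\ind(D)=p^*y$ for some $y\in KO_8$. Since $S^m$ is a spin boundary, $\alpha(E)=p_!p^*y=\alpha(S^m)\,y=0$.
\end{proof}

\section{The curl operator of a tamed $G_2$-structure}\label{sec:curl}

\subsection{Comparison with the Dirac operator}

\begin{definition}
Given a positive $4$-form $\psi$, we define $\Dop_\psi:\Omega^0\oplus\Omega^1\to\Omega^0\oplus\Omega^1$ by
$$\Dop_\psi(u,\gamma)=(d^*\gamma,\ du+\curl\,\gamma).$$
\end{definition}

\begin{proposition}\label{prop:dirac}
The real spinor bundle of $\psi$ is naturally isometric to $\R\oplus T^*M$. If $d\psi=0$, then $\Dop_\psi$ is formally self-adjoint and
$$\varepsilon\,\Dop_\psi=D+Z_\psi,$$
where $D$ is the Dirac operator, $\varepsilon=\pm1$ is a universal sign, and $Z_\psi$ is a symmetric bundle endomorphism which depends continuously on $\psi$.
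\end{proposition}

\begin{proof}
In a local orthonormal frame we have $\Dop_\psi=\sum_ic(e^i)\nabla_{e_i}$, where $\nabla$ is the Levi-Civita connection on $\R\oplus T^*M$ and
$$c(\xi)(u,\gamma)=(-\langle\xi,\gamma\rangle,\ u\xi+\xi\times\gamma).$$
The map $c(\xi)$ is skew-symmetric, and by \eqref{eqn:cross}
$$c(\xi)^2(u,\gamma)=\big(-|\xi|^2u,\ -\langle\xi,\gamma\rangle\xi+\xi\times(\xi\times\gamma)\big)=-|\xi|^2(u,\gamma).$$
Thus $c$ makes $\R\oplus\R^7$ into an $8$-dimensional module over $Cl_7$. There are two such modules up to isomorphism, and they differ by the sign of Clifford multiplication. Hence $\varepsilon c$ defines the spinor module for one choice of $\varepsilon$.

The group $G_2$ acts on this module in two ways: linearly on $\R^7$, and through its lift to $\Spin(7)$. Both actions make $c$ equivariant. By irreducibility they differ by a homomorphism $G_2\to\{\pm1\}$, so they agree. This identifies the spinor bundle with $\R\oplus T^*M$. The operators $\varepsilon\Dop_\psi$ and $D$ have the same principal symbol, so their difference $Z_\psi$ is an endomorphism. Its coefficients are smooth functions of the $1$-jet of $\psi$.

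Now suppose that $d\psi=0$. For $1$-forms $\gamma,\gamma'$, Stokes' theorem gives
$$\int_M\langle\gamma',\curl\,\gamma\rangle\,d\mu=\int_M\psi\wedge\gamma'\wedge d\gamma=\int_M\psi\wedge d\gamma'\wedge\gamma=\int_M\langle\curl\,\gamma',\gamma\rangle\,d\mu.$$
Since $d^*$ is the adjoint of $d$, the operator $\Dop_\psi$ is formally self-adjoint. So is $D$, and therefore $Z_\psi$ is symmetric.
\end{proof}

\subsection{The kernel}
It is convenient to give a name to the only consequence of taming that we need.

\begin{definition}
A closed positive $4$-form $\psi$ is \emph{non-degenerate} if no non-zero exact $2$-form is a section of $\Lambda^2_{14}$.
\end{definition}

\begin{proposition}\label{prop:kernel}
Let $\psi$ be a closed positive $4$-form on $M$.
\begin{enumerate}
\item If $\psi$ is tamed by a closed $3$-form, then it is non-degenerate.
\item If $\psi$ is non-degenerate, then $\ker\Dop_\psi$ consists of the pairs $(u,\gamma)$ with $u$ constant and $\gamma$ harmonic. In particular, it has dimension $1+b_1(M)$.
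\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi$ be a closed taming form, and suppose that $d\gamma$ is a section of $\Lambda^2_{14}$. Then $\varphi\wedge d\gamma\wedge d\gamma\leq0$, with equality only at the zeros of $d\gamma$. On the other hand,
$$\int_M\varphi\wedge d\gamma\wedge d\gamma=-\int_Md(\varphi\wedge\gamma\wedge d\gamma)=0.$$
Hence $d\gamma=0$, which proves (1).

For (2), let $\Dop_\psi(u,\gamma)=0$. Since $d\psi=0$,
$$\int_M\langle du,\curl\,\gamma\rangle\,d\mu=\int_Mdu\wedge\psi\wedge d\gamma=\int_Md(u\,\psi\wedge d\gamma)=0.$$
The equation $du+\curl\,\gamma=0$ therefore splits into $du=0$ and $\psi\wedge d\gamma=0$. By \eqref{eqn:L14} and non-degeneracy, $d\gamma=0$. As $d^*\gamma=0$ too, $\gamma$ is harmonic. The converse is clear.
\end{proof}

\subsection{An obstruction for bundles}
By a \emph{fibrewise} structure on a bundle $E\to B$ we mean a smooth structure on each fibre which, in local trivializations, depends continuously on $b\in B$.

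\begin{theorem}\label{thm:bundle}
Let $E\to B$ be a smooth bundle with fibre a closed connected $7$-manifold $M$, over a closed spin manifold $B$. Suppose that $E$ carries a fibrewise non-degenerate closed positive $4$-form, as is the case if it carries a fibrewise tamed $G_2$-structure. Then $\alpha(E)=0$ for the induced spin structure.
\end{theorem}

\begin{proof}
The fibrewise form $\psi_b$ gives the vertical tangent bundle a metric and a spin structure. By Propositions \ref{prop:dirac} and \ref{prop:kernel}, the operators $\Dop_{\psi_b}$ form a continuous family of self-adjoint elliptic operators whose kernels all have dimension $1+b_1(M)$.

Let $\Pi_b$ be the orthogonal projection on $\ker\Dop_{\psi_b}$. Fix $b_0\in B$ and a circle in $\mathbb C$ around $0$ which neither meets nor encloses any non-zero eigenvalue of $\Dop_{\psi_{b_0}}$. For $b$ near $b_0$, the spectral projection defined by this circle is norm-continuous and has rank $1+b_1(M)$. It therefore equals $\Pi_b$. Hence $K_b=Z_{\psi_b}+\Pi_b$ is a norm-continuous family of bounded self-adjoint operators, and
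$$D_b+K_b=\varepsilon\,\Dop_{\psi_b}+\Pi_b$$
is invertible for every $b$. The result follows from Proposition \ref{prop:index}(1).
\end{proof}

\subsection{The $\Spin(7)$ case}
For a closed connected $8$-manifold $M$ with a $\Spin(7)$-structure, we set
$$r(M)=\hat A(M)+b_1(M)-1.$$

\begin{proposition}\label{prop:bundle8}
Let $E\to S^m$, $m\geq2$, be a smooth bundle with fibre $M$ which carries a fibrewise tamed $\Spin(7)$-structure. Suppose that $r(M)\leq1$, or that $r(M)=2$ and $m\geq3$. Then $\alpha(E)=0$.
\end{proposition}

\begin{proof}
For a $\Spin(7)$-structure $\Phi$, the real half-spinor bundles are $S^+=\R\oplus\Lambda^2_7$ and $S^-=T^*M$. Up to rescaling the two summands of $S^+$, the operator
$$\Lop_\Phi:\Omega^1\to\Omega^0\oplus\Omega^2_7,\qquad\Lop_\Phi\gamma=(d^*\gamma,\pi_7d\gamma)$$
has the principal symbol of $D^-$, see \cite{Joyce_book,RC}. Hence the index bundle of $D^+$ is the negative of that of $\Lop_\Phi$.

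Let $\Theta$ be a closed form taming $\Phi$. If $\Lop_\Phi\gamma=0$, then $d\gamma$ is a section of $\Lambda^2_{21}$ and $\int_M\Theta\wedge d\gamma\wedge d\gamma=0$. As in Proposition \ref{prop:kernel}, $d\gamma=0$. So $\ker\Lop_\Phi$ is the space of harmonic $1$-forms. These spaces form the flat bundle of first cohomology groups of the fibres, which is trivial because $S^m$ is simply connected.

The adjoint of $\Lop_\Phi$ is $(u,\beta)\mapsto du+d^*\beta$, and the two terms are $L^2$-orthogonal. Its kernel is therefore $\R\oplus\mathcal H$, where
$$\mathcal H=\{\beta\in\Omega^2_7:d^*\beta=0\}.$$
The index theorem gives $1+\dim\mathcal H-b_1(M)=\hat A(M)$, so $\dim\mathcal H=r(M)$ on every fibre. Thus the spaces $\mathcal H$ form a real vector bundle of rank $r(M)$ over $S^m$. Our assumptions imply that $\pi_{m-1}O(r(M))=0$, so this bundle is trivial. The result follows from Proposition \ref{prop:index}(2).
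\end{proof}

\section{Diffeomorphisms of discs with trivial derivative}\label{sec:discs}

Let $\Diff_\partial(D^n)$ be the group of diffeomorphisms of $D^n$ which are the identity near the boundary. A class in $\pi_k\Diff_\partial(D^n)$ is represented by a smooth family $f=\{f_s\}_{s\in D^k}$ with $f_s=\mathrm{id}$ for $s$ near $\partial D^k$. We regard it as a based family over $S^k=D^k/\partial D^k$. Two invariants are attached to it.

The first is its derivative. The map $(s,x)\mapsto d_xf_s$ equals the identity matrix near $\partial(D^k\times D^n)$, so it defines a class
$$d_*f\in\pi_{n+k}GL^+(n,\R)=\pi_{n+k}O_n.$$
The second is a homotopy sphere. The map $(s,x)\mapsto(s,f_s(x))$ is a diffeomorphism of $D^{n+k}$. Extending it by the identity to $S^{n+k}$ and using it to glue two discs, we obtain an element $\Sigma_f$ of the group $\Theta_{n+k+1}$ of homotopy spheres.

\begin{proposition}\label{prop:discs}
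Suppose that $n=7$ and $k=1$, or $n=7$ and $k\equiv2\pmod8$, or $n=8$ and $k\equiv1\pmod8$. Then there is $f\in\pi_k\Diff_\partial(D^n)$ such that
$$d_*f=0\qquad\textrm{and}\qquad\alpha(\Sigma_f)\neq0.$$
\end{proposition}

\subsection{Results from differential topology}
We will use the following known facts.
\begin{enumerate}
\item[(A)] There is a homotopy $9$-sphere with $\alpha\neq0$, by \cite{Milnor}. By Cerf \cite{Cerf}, the map $\pi_1\Diff_\partial(D^7)\to\Theta_9$, $f\mapsto\Sigma_f$, is onto.

\item[(B)] The homomorphism $d_*$ vanishes on $\pi_1\Diff_\partial(D^7)$. This is due to Burghelea--Lashof \cite{BL}, who prove that $d_*$ vanishes on $\pi_0$ and $\pi_1$. See also the introduction of \cite{CSS2}.

\item[(C)] For $n\geq6$, Morlet's equivalence gives an isomorphism
$$\pi_k\Diff_\partial(D^n)\cong\pi_{n+k+1}(PL_n/O_n).$$
Up to sign, it takes $f\mapsto\Sigma_f$ to the stabilization map to $\pi_{n+k+1}(PL/O)\cong\Theta_{n+k+1}$, see \cite{BL,CS}. Up to sign, it takes $d_*$ to the boundary map $\partial:\pi_{n+k+1}(PL_n/O_n)\to\pi_{n+k}O_n$, see \cite{BL,CSS2}.

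\item[(D)] For every $j\geq0$ there is $\mu_j\in\pi_{8j+10}(S^9)$ whose stable class in $\pi^s_{8j+1}$, regarded as a framed bordism class, has $\alpha\neq0$. The stable classes are those of Adams \cite{Adams}, and they desuspend by \cite{Curtis}; see \cite{CS}. For $j=0$ this is the Hopf map.
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:discs}}
By (A) there is $f\in\pi_1\Diff_\partial(D^7)$ with $\alpha(\Sigma_f)\neq0$, and $d_*f=0$ by (B). This settles the case $n=7$, $k=1$.

Let $x\in\pi_9(PL_7/O_7)$ correspond to $f$ under (C). Since $\partial x=0$, the class $x$ is the image of some $\tilde x\in\pi_9(PL_7)$. For $j\geq0$ let
$$x_j=x\circ\mu_j\in\pi_{8j+10}(PL_7/O_7).$$
This is the image of $\tilde x\circ\mu_j\in\pi_{8j+10}(PL_7)$, so $\partial x_j=0$. By Lemma \ref{lemma:composition} below, the homotopy sphere determined by $x_j$ has $\alpha\neq0$. By (C), $x_j$ gives the required element of $\pi_{8j+2}\Diff_\partial(D^7)$.

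Finally, the image of $x_j$ in $\pi_{8j+10}(PL_8/O_8)$ lifts to $PL_8$ and determines the same homotopy sphere. By (C), it gives the required element of $\pi_{8j+1}\Diff_\partial(D^8)$. \qed

The next lemma is taken from \cite{CS}. We recall the argument.

\begin{lemma}\label{lemma:composition}
If $y\in\pi_9(PL/O)\cong\Theta_9$ has $\alpha(y)\neq0$, then $\alpha(y\circ\mu_j)\neq0$.
\end{lemma}

\begin{proof}
Let $G$ be the stable monoid of self-equivalences of spheres, so that $\pi_q(G)=\pi_q^s$ for $q\geq1$. The kernel of $\pi_q(G)\to\pi_q(G/O)$ is the image of the $J$-homomorphism. The map $PL/O\to G/O$ induces the Kervaire--Milnor homomorphism \cite{KM}. That is, up to sign, it sends a homotopy $q$-sphere to the image of its framed bordism class, for any choice of framing.

Let $\zeta\in\pi_9^s$ be such a framed class for $y$. Then $y\circ\mu_j$ maps to the image of $\pm\zeta\circ\mu_j$, which is, up to sign, the stable product $\zeta\mu_j$. So the framed class of the sphere $y\circ\mu_j$ equals $\pm\zeta\mu_j$ modulo the image of $J$. Classes in the image of $J$ are represented by the standard sphere, which is a spin boundary in these dimensions. Therefore
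$$\alpha(y\circ\mu_j)=\alpha(\zeta)\,\alpha(\mu_j),$$
and this is non-zero by (D) and \eqref{eqn:KO_product}.
\end{proof}

\section{The failure of the $h$-principle}\label{sec:rigidity}

Given an oriented embedding $D^n\subset M^n$, we extend elements of $\Diff_\partial(D^n)$ to $M$ by the identity. We can now state our two main theorems.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected $7$-manifold with a tamed $G_2$-structure $(\varphi,\psi)$, and let $D^7\subset M$ be any embedded disc. Let $k=1$ or $k\equiv2\pmod8$. Then there is a based family $\{f_s\}_{s\in S^k}$ in $\Diff_\partial(D^7)$ such that the sphere
$$s\mapsto(f_s^*\varphi,f_s^*\psi)\in\Tam_{[\varphi],[\psi]}(M)$$
has the following properties.
\begin{enumerate}
\item It is null-homotopic in $\For(M)$, through structures which agree with $(\varphi,\psi)$ outside $D^7$.
\item It is not null-homotopic in $\Tam(M)$. In fact, $s\mapsto f_s^*\psi$ is not null-homotopic in the space of non-degenerate closed positive $4$-forms.
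\end{enumerate}
In particular, $\pi_k\Tam_{[\varphi],[\psi]}(M)\to\pi_k\For(M)$ is not injective.
\end{theorem}

\begin{theorem}\label{thm:spin7}
Let $M$ be a closed connected $8$-manifold with a tamed $\Spin(7)$-structure $(\Theta,\Phi)$ and $r(M)\leq2$, and let $D^8\subset M$ be any embedded disc. Let $k\equiv1\pmod8$, with $k\geq9$ if $r(M)=2$. Then there is a based family $\{f_s\}_{s\in S^k}$ in $\Diff_\partial(D^8)$ such that $s\mapsto(f_s^*\Theta,f_s^*\Phi)$ is null-homotopic through formal tamed $\Spin(7)$-structures, but not through tamed ones.
\end{theorem}

Closed manifolds with holonomy $\Spin(7)$, $SU(4)$ and $Sp(2)$ have $b_1=0$ and $\hat A=1,2,3$ respectively, see \cite{Joyce_book}. So Theorem \ref{thm:spin7} applies to all of them.

\subsection{Formal contractions}
In the next lemma, $\sigma$ denotes a formal tamed $G_2$-structure if $n=7$, and a formal tamed $\Spin(7)$-structure if $n=8$.

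\begin{lemma}\label{lemma:formal}
If $f\in\pi_k\Diff_\partial(D^n)$ satisfies $d_*f=0$, then $s\mapsto f_s^*\sigma$ is based null-homotopic through formal tamed structures which agree with $\sigma$ outside $D^n$.
\end{lemma}

\begin{proof}
Identify $D^n$ with the unit ball of $\R^n$. We regard $\sigma$ as a map from $D^n$ to the set $\mathcal R$ of pairs of constant forms on $\R^n$ that satisfy the pointwise conditions of Definition \ref{def:tamed}. This set is invariant under $GL^+(n,\R)$, and
$$(f_s^*\sigma)(x)=(d_xf_s)^*\sigma(f_s(x)).$$
Since the ball is convex, the formula
$$(d_xf_s)^*\sigma\big((1-t)f_s(x)+tx\big),\qquad t\in[0,1],$$
defines a homotopy with values in $\mathcal R$, which ends at $(d_xf_s)^*\sigma(x)$.

Since $d_*f=0$, there is a smooth homotopy $A_t(s,x)\in GL^+(n,\R)$ from $d_xf_s$ to the identity matrix, which equals the identity near $\partial(D^k\times D^n)$. Then $A_t(s,x)^*\sigma(x)$ continues our homotopy to the constant family $\sigma$. Both homotopies are stationary for $x$ near $\partial D^n$ and for $s$ at the base point. They therefore extend to $M$ and are based.
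\end{proof}

\subsection{The associated bundle}
Given $f\in\pi_k\Diff_\partial(D^n)$, $k\geq1$, define a bundle over $S^{k+1}$ by
$$E_f=(D^{k+1}_+\times M)\cup(D^{k+1}_-\times M),$$
where $(s,x)\in\partial D_+^{k+1}\times M$ is identified with $(s,f_s(x))\in\partial D_-^{k+1}\times M$.

\begin{lemma}\label{lemma:alpha}
For every spin structure on $E_f$, we have $\alpha(E_f)=\pm\alpha(\Sigma_f)$.
\end{lemma}

\begin{proof}
The gluing map of $S^k\times M$ is the identity outside the disc $D^k\times D^n$. On this disc it is the diffeomorphism that defines $\Sigma_f$. Hence, as in \cite[Section 4]{Hitchin},
$$E_f\cong(S^{k+1}\times M)\,\#\,(\pm\Sigma_f).$$
Since $k+1\geq2$, every spin structure on $S^{k+1}\times M$ is a product and extends over $D^{k+2}\times M$. So $\alpha(S^{k+1}\times M)=0$, and the lemma follows from the additivity of $\alpha$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:spin7}}

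\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in\pi_k\Diff_\partial(D^7)$ be given by Proposition \ref{prop:discs}. Each $(f_s^*\varphi,f_s^*\psi)$ is a tamed $G_2$-structure. It has the same cohomology classes as $(\varphi,\psi)$, because $f_s$ is homotopic to the identity. Assertion (1) is Lemma \ref{lemma:formal}.

For (2), suppose that $s\mapsto f_s^*\psi$ extends to a continuous family $\{\psi_b\}_{b\in D^{k+1}}$ of non-degenerate closed positive $4$-forms. Put $\psi_b$ on the fibres of $D_+^{k+1}\times M$, and the fixed form $\psi$ on the fibres of $D_-^{k+1}\times M$. Over $s\in S^k$ the gluing map pulls $\psi$ back to $f_s^*\psi=\psi_s$. We thus obtain a fibrewise non-degenerate closed positive $4$-form on $E_f$. Theorem \ref{thm:bundle} gives $\alpha(E_f)=0$, whereas Lemma \ref{lemma:alpha} gives $\alpha(E_f)\neq0$. This contradiction shows that no such extension exists. By Proposition \ref{prop:kernel}(1), a null-homotopy in $\Tam(M)$ would provide one.
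\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin7}]
Let $f\in\pi_k\Diff_\partial(D^8)$ be given by Proposition \ref{prop:discs}. Lemma \ref{lemma:formal} provides the formal null-homotopy. A null-homotopy through tamed structures would give, as above, a fibrewise tamed $\Spin(7)$-structure on $E_f\to S^{k+1}$. Proposition \ref{prop:bundle8}, with $m=k+1$, would then give $\alpha(E_f)=0$, contradicting Lemma \ref{lemma:alpha}.
\end{proof}

\subsection{Consequences}
In the following corollaries, $k=1$ or $k\equiv2\pmod8$, and $f\in\pi_k\Diff_\partial(D^7)$ is the class of Proposition \ref{prop:discs}. The first shows that the rigidity is a local phenomenon.

\begin{corollary}\label{cor:local}
The sphere $s\mapsto f_s^*(\varphi_0,\psi_0)$ of tamed $G_2$-structures on $\R^7$ is formally null-homotopic relative to the complement of the unit ball. It is not null-homotopic through tamed structures relative to the complement of any compact set.
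\end{corollary}

\begin{proof}
The first claim is Lemma \ref{lemma:formal}. A null-homotopy which is constant outside a compact set descends to a sufficiently large flat torus, where it contradicts Theorem \ref{thm:main}.
\end{proof}

Recall that a connection is a $G_2$-instanton if its curvature $F$ satisfies $\psi\wedge F=0$. The second corollary describes what goes wrong when one contracts our spheres using Theorem \ref{thm:CN}.

\begin{corollary}\label{cor:instantons}
In the setting of Theorem \ref{thm:main}, the sphere $s\mapsto f_s^*\psi$ is null-homotopic through closed positive $4$-forms. Every such null-homotopy contains a form $\psi'$ for which the trivial $U(1)$-bundle carries $G_2$-instantons of arbitrarily large Yang--Mills energy. No closed $3$-form tames $\psi'$.
\end{corollary}

\begin{proof}
The sphere is null-homotopic through positive $4$-forms by Theorem \ref{thm:main}(1), and hence through closed ones by Theorem \ref{thm:CN}. By Theorem \ref{thm:main}(2), every such null-homotopy contains a degenerate form $\psi'$. Thus there is a $1$-form $\gamma$ with $d\gamma\neq0$ and $\psi'\wedge d\gamma=0$. The connections $d+it\gamma$, $t\in\R$, are instantons with energy $t^2\|d\gamma\|_{L^2}^2$. The last claim follows from Proposition \ref{prop:kernel}(1).
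\end{proof}

Finally, the existence part of the $h$-principle fails for bundles.

\begin{corollary}\label{cor:existence}
If $M$ admits a tamed $G_2$-structure, then the bundle $E_f\to S^{k+1}$ admits a fibrewise formal tamed $G_2$-structure and a fibrewise co-closed $G_2$-structure. It admits no fibrewise tamed $G_2$-structure, in any homotopy class or cohomology classes.
\end{corollary}

\begin{proof}
The null-homotopies of Theorem \ref{thm:main}(1) and Corollary \ref{cor:instantons} give the first two structures, by the gluing used in the proof of Theorem \ref{thm:main}. The last claim follows from Theorem \ref{thm:bundle} and Lemma \ref{lemma:alpha}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main}(2) uses only that $\alpha(\Sigma_f)\neq0$. By \cite{CSS1}, classes $f\in\pi_k\Diff_\partial(D^7)$ with this property exist for all $k\geq1$ with $k\equiv1,2\pmod8$. Hence every path component of $\Tam(M)$ has $\pi_k\neq0$ in all these degrees. For $k\equiv1\pmod8$ and $k>1$, we do not claim that the resulting classes are formally trivial.
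\end{remark}

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators. V}, Ann. of Math. \textbf{93} (1971), 139--149.

\bibitem{Bryant} R. L. Bryant, \emph{Some remarks on $G_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

\bibitem{BL} D. Burghelea and R. Lashof, \emph{The homotopy type of the space of diffeomorphisms. I, II}, Trans. Amer. Math. Soc. \textbf{196} (1974), 1--50.

\bibitem{CKS} R. Casals, A. Keating and I. Smith, \emph{Symplectomorphisms of exotic discs}, J. \'Ec. polytech. Math. \textbf{5} (2018), 289--316.

\bibitem{Cerf} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

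\bibitem{CGN} D. Crowley, S. Goette and J. Nordstr\"om, \emph{An analytic invariant of $G_2$ manifolds}, Invent. Math. \textbf{239} (2025), 865--907.

\bibitem{CN} D. Crowley and J. Nordstr\"om, \emph{New invariants of $G_2$-structures}, Geom. Topol. \textbf{19} (2015), 2949--2992.

\bibitem{CS} D. Crowley and T. Schick, \emph{The Gromoll filtration, $KO$-characteristic classes and metrics of positive scalar curvature}, Geom. Topol. \textbf{17} (2013), 1773--1789.

\bibitem{CSS1} D. Crowley, T. Schick and W. Steimle, \emph{The Gromoll filtration, Toda brackets and positive scalar curvature}, J. Topol. \textbf{11} (2018), 1077--1111.

\bibitem{CSS2} D. Crowley, T. Schick and W. Steimle, \emph{The derivative map for diffeomorphism of discs: an example}, Geom. Topol. \textbf{27} (2023), 3699--3713.

\bibitem{Curtis} E. B. Curtis, \emph{Some nonzero homotopy groups of spheres}, Bull. Amer. Math. Soc. \textbf{75} (1969), 541--544.

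\bibitem{DS} S. Donaldson and E. Segal, \emph{Gauge theory in higher dimensions, II}, Surveys in Differential Geometry XVI, International Press, 2011, 1--41.

\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

\bibitem{FU} M. Fern\'andez and L. Ugarte, \emph{Dolbeault cohomology for $G_2$-manifolds}, Geom. Dedicata \textbf{70} (1998), 57--86.

\bibitem{FF} A. Fino and U. Fowdar, \emph{Strong $G_2$-structures with torsion: a survey and new examples}, arXiv:2611.04460.

\bibitem{Gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{Hitchin} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem{Joyce_book} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

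\bibitem{Joyce_conj} D. Joyce, \emph{Conjectures on counting associative $3$-folds in $G_2$-manifolds}, Proc. Sympos. Pure Math. \textbf{99}, Amer. Math. Soc., 2018, 97--160.

\bibitem{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{Mayther} L. H. Mayther, \emph{Relative $h$-principles for closed stable forms}, preprint, 2023.

\bibitem{Milnor} J. Milnor, \emph{Remarks concerning spin manifolds}, Differential and Combinatorial Topology, Princeton University Press, 1965, 55--62.

\bibitem{RC} R. Reyes Carri\'on, \emph{A generalization of the notion of instanton}, Differential Geom. Appl. \textbf{8} (1998), 1--20.

\end{thebibliography}

\end{document}
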